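\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CD}{\textsc{Cluster Deletion}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\rest}{\operatorname{rest}}
\newcommand{\rk}{\operatorname{rank}}

\title{Cluster Deletion on Interval Graphs in Truly Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \CD{} problem asks for a smallest set of edges whose removal turns a given graph into a disjoint union of cliques. Konstantinidis and Papadopoulos solved it in $O(n^6)$ time on interval graphs, and a dynamic program of Gijswijt, Jost, and Queyranne for a more general partitioning problem gives $O(n^3)$ time. Our main result is a truly subcubic algorithm. If the $(\max,+)$-product of $N\times N$ matrices takes $O(N^\mu)$ time, with $\mu>2$, then \CD{} on interval graphs takes $O(n^{(3+\mu)/2})$ time. With the recent algorithms for this product we obtain a deterministic running time of $O(n^{2.9982})$. We also explain why the exponent is so close to three. We reduce the problem of finding a maximum-weight clique of size $3r$, in a graph with $\nu$ vertices and edge weights up to $\nu^r$, to \CD{} on an unweighted interval graph with $\nu^{r+O(1)}$ vertices. Hence the cubic bound is essentially optimal for combinatorial algorithms under the combinatorial $k$-Clique hypothesis, and an exponent below $\mu$ would beat the matrix-product algorithm for weighted cliques.
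\end{abstract}

\section{Introduction}
A clustering of a graph groups its vertices so that most edges stay inside the groups. When an edge records that two objects are similar, it is natural to require every group to be a clique. This leads to the \CD{} problem, in which we partition the vertices into cliques and minimize the number of edges between different parts.

The problem is NP-hard \cite{SST04}, and under the Unique Games Conjecture it cannot be approximated within any constant factor smaller than two \cite{CX26}. It stays NP-hard on $P_5$-free chordal graphs \cite{BDM15}, on split graphs extended by true twins \cite{KP19}, and on permutation graphs \cite{GHPR}.

Polynomial-time algorithms are known for cographs \cite{GHN13} and for split graphs and proper interval graphs \cite{BDM15}. Konstantinidis and Papadopoulos \cite{KP19} gave an $O(n^6)$-time algorithm for interval graphs. A better bound follows from earlier work of Gijswijt, Jost, and Queyranne \cite{GJQ07}, who partition an interval graph into cliques under so-called value-polymatroidal costs. The cost $n|C|-\binom{|C|}{2}$ of a clique $C$ is of this kind, so their dynamic program solves \CD{}, and it does so in $O(n^3)$ time. To our knowledge this is the best previous bound.

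Here we give a deterministic $O(n^{2.9982})$-time algorithm. Valiant \cite{Val75} showed how matrix products can speed up dynamic programs over intervals. The relevant product in our case is the $(\max,+)$-product, for which Alman and Vassilevska Williams \cite{AV26} recently found a truly subcubic algorithm, later improved by Saha and Ye \cite{SY26}. These results do not apply directly, because the gain of a step in the recurrence depends jointly on all three of its indices. We cut the space of index triples into boxes on which the size of the new cluster is a sum of three functions of one index. The cutting is in the spirit of the partition of Overmars and Yap \cite{OY91}. Since the gain is quadratic in the size, each box then costs a single product. In this way an exponent $\mu$ for the product yields the exponent $(3+\mu)/2$ for \CD{}.

One would hope for much more, ideally a linear-time algorithm. We complement our algorithm with a reduction which shows that this would have drastic consequences. An $O(n^\tau)$-time algorithm for \CD{} on interval graphs finds maximum-weight $k$-cliques, for $k$ divisible by three and weights up to $\nu^{k/3}$, in time $\nu^{\tau k/3+O(1)}$ on graphs with $\nu$ vertices. The standard algorithm for that problem uses one $(\max,+)$-product and takes time $O(\nu^{\mu k/3})$. Thus our saving in the exponent is half of the largest saving that can be obtained without beating that algorithm. We do not close this factor of two. The reduction splits a clique into three tuples, following Ne\v{s}et\v{r}il and Poljak \cite{NP85} and the lower bounds for parsing and RNA folding of Abboud, Backurs, and Vassilevska Williams \cite{ABV18}. Like the NP-hardness proof in \cite{GHPR}, it uses large classes of twins to control the sizes of the clusters.

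\section{Preliminaries}
Graphs are finite, simple, and undirected, with $n$ vertices and $m$ edges. Two vertices are \emph{true twins} if they have the same closed neighborhood. An \emph{interval model} of a graph assigns a closed interval to each vertex so that two vertices are adjacent exactly when their intervals meet. We identify a vertex with its interval. The intervals of a clique have a common point, for instance their largest left endpoint.

A \emph{solution} for $G$ is a partition $S$ of $V(G)$ into cliques, called \emph{clusters}. For any partition $S$ we write $\val(S)=\sum_{C\in S}\binom{|C|}{2}$. Solving \CD{} is the same as finding a solution of maximum value, and we denote this value by $\opt(G)$. We put $\binom d2=d(d-1)/2$ for every integer $d$, so that
\begin{equation}\label{eq:binom}
\binom{d+d'}{2}=\binom d2+\binom{d'}2+dd'.
\end{equation}
The following exchange argument is well known; see \cite{BDM15,KP19}.

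\begin{lemma}\label{lem:move}
Let $C$ and $C'$ be different clusters of an optimal solution. If a vertex of $C$ is adjacent to all vertices of $C'$, then $|C|>|C'|$. In particular, true twins lie in the same cluster.
\end{lemma}
\begin{proof}
Moving the vertex to $C'$ gives a solution and changes the value by $|C'|-|C|+1$, which cannot be positive. If true twins lay in different clusters, each of the two clusters would be larger than the other.
\end{proof}

The \emph{$(\max,+)$-product} of matrices $X$ and $Y$ is $(X\star Y)(i,j)=\max_k\,(X(i,k)+Y(k,j))$. Up to signs it is the $(\min,+)$-product. We work on a word RAM with words of logarithmic length. Throughout, $\mu$ is a constant with $2<\mu\le 3$ such that the product of two $N\times N$ integer matrices with entries of absolute value $N^{O(1)}$ can be computed in $O(N^\mu)$ time. The first value below three was $\mu=2.9995$ \cite{AV26}. The next result allows us to take $\mu=2.9964$.

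\begin{theorem}[{\cite[Theorem 1.3]{SY26}}]\label{thm:minplus}
The $(\min,+)$-product of two $N\times N$ matrices with polynomially bounded integer entries can be computed deterministically in $\tilde O(N^{2.9963432})$ time.
\end{theorem}

\section{Subcubic-time algorithm on interval graphs}
Let $G$ be an interval graph. We compute an interval model in linear time \cite{BL76} and write $v=[a(v),b(v)]$. We may assume that all endpoints are distinct integers in $\{1,\ldots,p\}$, where $p=O(n)$. The integers $0,\ldots,p+1$ are called \emph{points}. For points $i<j$ we define
\[
V(i,j)=\{v: i<a(v)\text{ and }b(v)<j\},\qquad W(i,j)=|V(i,j)|,\qquad A(i,j)=\opt(G[V(i,j)]).
\]
Our goal is $A(0,p+1)$. The table $W$ is computed by prefix sums in $O(n^2)$ time. For $i<k<j$, the number of vertices of $V(i,j)$ that contain $k$ is
\[
w(i,k,j)=W(i,j)-W(i,k)-W(k,j).
\]
We start from the dynamic program of \cite{GJQ07}, specialized to our problem. The short proof is included for completeness.

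\begin{lemma}\label{lem:rec}
We have $A(i,i+1)=0$ and, for $j\ge i+2$,
\[
A(i,j)=\max_{i<k<j}\left(A(i,k)+A(k,j)+\binom{w(i,k,j)}{2}\right).
\]
\end{lemma}
\begin{proof}
For each $k$, the set $V(i,j)$ is partitioned into $V(i,k)$, $V(k,j)$, and the clique of its vertices that contain $k$. Hence the right-hand side is at most $A(i,j)$. For the converse we may assume that $V(i,j)\neq\emptyset$. Let $C$ be a largest cluster of an optimal solution for $G[V(i,j)]$, and let $k$ be a common point of $C$. By Lemma~\ref{lem:move}, every vertex of $V(i,j)$ that contains $k$ belongs to $C$. Every other cluster lies in $V(i,k)$ or in $V(k,j)$, since no edge joins these two sets.
\end{proof}

\subsection{Splitting into matrix products}
A \emph{run} is a non-empty set of consecutive points. For runs $I<K<J$, that is, disjoint runs in this left-to-right order, we define a matrix on $I\times J$ by
\[
Q_{I,K,J}(i,j)=\max_{k\in K}\left(A(i,k)+A(k,j)+\binom{w(i,k,j)}{2}\right).
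\]
We call the triple $(I,K,J)$ \emph{clean} if every interval that starts in one of the three runs and ends in a later one starts at the first point of its run.

\begin{lemma}\label{lem:clean}
Let $(I,K,J)$ be a clean triple of runs with at most $s$ points each. Given $A$ on $I\times K$ and $K\times J$, the matrix $Q_{I,K,J}$ can be computed with one $(\max,+)$-product of $s\times s$ matrices with entries of absolute value $O(n^2)$, and $O(s^2)$ further time.
\end{lemma}
\begin{proof}
Let $x,x_0$ lie in one of the three runs and let $y,y_0$ lie in a later one. Writing $[\cdot]$ for the indicator of a condition, we have
\begin{multline*}
W(x,y)-W(x_0,y)-W(x,y_0)+W(x_0,y_0)\\
=\sum_{v}\big([x<a(v)]-[x_0<a(v)]\big)\big([b(v)<y]-[b(v)<y_0]\big).
\end{multline*}
The first factor is non-zero only if $a(v)$ lies in the run of $x$ and is not its first point. The second is non-zero only if $b(v)$ lies in the run of $y$. As the triple is clean, the sum vanishes. Thus on each of $I\times K$, $K\times J$, and $I\times J$ the function $W$ is a sum of two functions of one argument.

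Fix $(i_0,k_0,j_0)\in I\times K\times J$ and let $w_0=w(i_0,k_0,j_0)$. It follows that $w(i,k,j)=\alpha(i)+\beta(k)+\gamma(j)$ on $I\times K\times J$, where
\[
\alpha(i)=w(i,k_0,j_0)-w_0,\qquad \beta(k)=w(i_0,k,j_0),\qquad \gamma(j)=w(i_0,k_0,j)-w_0.
\]
Now put
\[
X(i,k)=A(i,k)+\binom{\alpha(i)+\beta(k)}{2},\qquad Y(k,j)=A(k,j)+\binom{\gamma(j)}{2}+\beta(k)\gamma(j).
\]
By \eqref{eq:binom}, $Q_{I,K,J}(i,j)=(X\star Y)(i,j)+\alpha(i)\gamma(j)$. The matrices are padded to size $s\times s$ by repeating indices.
\end{proof}

Let $\Delta=\lceil\sqrt n\,\rceil$. We partition the points into $B=O(\sqrt n)$ runs of at most $\Delta$ points, called \emph{blocks}. For blocks $I<K<J$, let $t(I,K,J)$ be the number of intervals whose endpoints lie in two different blocks among these three. A triple of blocks need not be clean, but we can pay for this in proportion to $t(I,K,J)$.

\begin{lemma}\label{lem:blocks}
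Let $I<K<J$ be blocks. Given $A$ on $I\times K$ and $K\times J$, the matrix $Q_{I,K,J}$ can be computed in $O\big((t(I,K,J)+1)\Delta^\mu\big)$ time.
\end{lemma}
\begin{proof}
We list the intervals counted by $t(I,K,J)$ by scanning the three blocks. Let $g=t(I,K,J)+1$. If $g\ge\Delta^{3-\mu}$, direct evaluation takes $O(\Delta^3)=O(g\Delta^\mu)$ time.

Otherwise, let $s=\lceil\Delta/g\rceil$, so that $\Delta^{\mu-2}\le s\le 2\Delta/g$. Cut each block into at most $g$ runs of at most $s$ points. Cut also immediately before the left endpoint of each listed interval. Every block now consists of at most $2g$ runs, and every triple of runs taken from $I$, $K$, and $J$, respectively, is clean. We apply Lemma~\ref{lem:clean} to each such triple and take entrywise maxima. Since $s\ge\Delta^{\mu-2}$, the entries are bounded by a polynomial in $s$. The time is $O(g^3s^\mu)=O(g^{3-\mu}\Delta^\mu)=O(g\Delta^\mu)$.
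\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
\CD{} can be solved on interval graphs in $O(n^{(3+\mu)/2})$ time. In particular, it can be solved deterministically in $O(n^{2.9982})$ time.
\end{theorem}
\begin{proof}
We fill the table $A$ one pair of blocks $I\le J$ at a time, in increasing order of the distance between the two blocks. For such a pair, we first compute $Q_{I,K,J}$ for every block $K$ strictly between $I$ and $J$. The entries of $A$ needed by Lemma~\ref{lem:blocks} are already known. We then visit the pairs $(i,j)\in I\times J$ with $i<j$ in increasing order of $j-i$ and evaluate Lemma~\ref{lem:rec}. The choices $k\notin I\cup J$ are covered by the at most $B$ values $Q_{I,K,J}(i,j)$. The at most $2\Delta$ remaining choices are tried directly, and they too use only known entries. Over all pairs $(i,j)$, this second step takes $O(n^2(B+\Delta))=O(n^{5/2})$ time.

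It remains to bound the first step. An interval is counted in $t(I,K,J)$ for at most $B$ triples, because it determines two of the three blocks. Hence
\[
\sum_{I<K<J}\big(t(I,K,J)+1\big)\le nB+B^3=O(n^{3/2}),
\]
and the first step takes $O(n^{3/2}\Delta^\mu)=O(n^{(3+\mu)/2})$ time in total. This dominates $n^{5/2}$.

To recover the clusters, we find a maximizing $k$ for $(0,p+1)$ by a linear scan and recurse on both sides. Each point is chosen once, so this takes $O(n^2)$ time. The explicit bound follows from Theorem~\ref{thm:minplus}.
\end{proof}

The same table handles \emph{Helly circular-arc models}, that is, families of arcs of a circle in which every clique has a common point.

\begin{corollary}
Theorem~\ref{thm:main} also holds for graphs given by a Helly circular-arc model.
\end{corollary}
\begin{proof}
We may assume that the endpoints are distinct and numbered $1,\ldots,2n$ clockwise. Replace the clockwise arc from $a$ to $b$ by the intervals $[a,b]$ and $[a+2n,b+2n]$ if $a<b$, and by $[a,b+2n]$ otherwise. Compute the table $A$ for these intervals. The arcs that avoid a point $k$ induce the same graph as $V(k,k+2n)$. By Lemma~\ref{lem:move}, a largest cluster of an optimal solution consists of all arcs through some endpoint $k$. Thus the optimum is $\max_k\big(\binom{n_k}{2}+A(k,k+2n)\big)$, where $n_k$ is the number of arcs through $k$.
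\end{proof}

\section{Lower bounds from weighted cliques}
Fix an integer $r\ge1$. In \textsc{Weighted $3r$-Clique} we are given a graph on $\nu\ge2$ vertices with integer edge weights in $[0,\nu^r]$. The task is to compute the maximum weight of a clique on $3r$ vertices, or to report that there is no such clique. The standard algorithm groups the vertices of the clique into three $r$-tuples, as in \cite{NP85}, and takes $O(\nu^{\mu r})$ time.

We reduce this problem to \CD{} through an intermediate optimization problem. For an integer function $f$ on a finite linearly ordered set, let $\|f\|$ be $\max|f|$ plus the sum of $|f(p')-f(p)|$ over all pairs of consecutive elements $p<p'$.

\begin{definition}
A \emph{non-crossing system of width $T$} has variables $x_1,\ldots,x_q$, where $x_i$ ranges over a non-empty linearly ordered set $P_i$ with at most $T$ elements, and an objective
\[
\Phi(x)=\sum_{i=1}^q h_i(x_i)+\sum_{e=1}^R f_e(x_{s(e)})\,g_e(x_{t(e)}).
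\]
All functions are integer-valued and given by tables, and we require that
\begin{enumerate}
\item[(i)] $s(e)<t(e)$ for all $e$, and there are no $e,e'$ with $s(e)<s(e')<t(e)<t(e')$;
\item[(ii)] $\|f_e\|\le T$, $\|g_e\|\le T$, and $\|h_i\|\le T^2$.
\end{enumerate}
We call $f_e$ and $g_e$ \emph{factors}. The \emph{length} of the system is $L=q+R+\lceil\log_2T\rceil$.
\end{definition}

Large edge weights are hard to fit into condition (ii). We overcome this by keeping several copies of each tuple, ordered in different ways.

\begin{lemma}\label{lem:system}
For fixed $r$, \textsc{Weighted $3r$-Clique} reduces in $O(\nu^{r+2})$ time to computing $\max\Phi$ for a non-crossing system of width $O(\nu^{r+1})$ and length $O(\nu)$.
\end{lemma}
\begin{proof}
Let $k=3r$ and $N=\nu^r$, and name the vertices $0,\ldots,\nu-1$. Let $\psi(v,v')$ be $k^2N$ plus the weight of $vv'$ if $vv'$ is an edge, and $0$ otherwise, including the case $v=v'$. It suffices to maximize $\sum_{i<j}\psi(v_i,v_j)$ over all sequences $v_1,\ldots,v_k$ of vertices. Indeed, the sum is at least $\binom k2k^2N$ exactly when the sequence forms a $k$-clique, and then the excess is the weight of the clique. We view a sequence as three $r$-tuples $\mathbf x,\mathbf y,\mathbf z$.

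\emph{Main terms.} Let $\rk_j(\mathbf x)$ be the integer whose digits in base $\nu$, most significant first, are the coordinates of $\mathbf x$ in the order $j,\ldots,r,1,\ldots,j-1$. We introduce the variables
\[
\mathbf x^1,\ldots,\mathbf x^r,\ \mathbf y^1,\ldots,\mathbf y^r,\ \mathbf z^1,\ldots,\mathbf z^r
\]
in this order. Each ranges over all $r$-tuples, and the domain of a variable with superscript $j$ is ordered by $\rk_j$. The pairs inside the three tuples give one-variable terms in $\mathbf x^1$, $\mathbf y^1$, and $\mathbf z^1$, of norm $O(N^2)$. For the pairs between $\mathbf x$ and $\mathbf y$ we add
\[
\sum_{j=1}^r\sum_{v=0}^{\nu-1}\psi(\mathbf x^j_j,v)\cdot c_v(\mathbf y^1),
\]
where $\mathbf x^j_j$ is the $j$th coordinate of $\mathbf x^j$, and $c_v$ counts the coordinates equal to $v$. The first factor changes at most $\nu-1$ times along the domain of $\mathbf x^j$, so it has norm $O(\nu N)$. The second has norm $O(N)$. We add the analogous products for $(\mathbf y^j,\mathbf z^1)$ and for $(\mathbf z^j,\mathbf x^1)$. No two of these products cross.

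Let $d_0=\lceil\log_2N\rceil$. The main terms have a non-negative sum of size $O(N)$. Fix a power of two $B=O(N)$ that exceeds both $2^{d_0}$ and every value of this sum.

\emph{Tests.} We force the copies of a tuple to agree by the following recursive gadget. Let $1\le d\le d_0$, and let $\xi$ and $\eta$ be neighboring variables, in either order. Suppose that the values of $\eta$ are integers in $[0,2^d)$, in their natural order. Let $f$ be a function of $\xi$ with values in $[0,2^{d_0})$ whose table consists of at most $\nu$ non-decreasing stretches. The test $E_d(\xi,f,\eta)$ adds to the objective the term
\begin{equation}\label{eq:test}
-\lambda\,\big(\bar f(\xi)-\eta\big)^2,\qquad\text{where }\lambda=2B/2^d\text{ and }\bar f=f\bmod 2^d.
\end{equation}
If $d\ge2$, it also inserts between $\xi$ and $\eta$ a new variable $\eta'$ ranging over the integers in $[0,2^{d'})$, where $d'=\lceil d/2\rceil$, and adds the tests $E_{d'}(\xi,f,\eta')$ and $E_{d'}(\eta,\mathrm{id},\eta')$. In total it creates $O(d)$ terms and variables.

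All terms of a test are non-positive. We claim that they can all be made zero if $f(\xi)\equiv\eta\pmod{2^d}$, and that otherwise their sum is at most $-B$, whatever the new variables are. This is clear for $d=1$, and we proceed by induction. If the congruence holds, take $\eta'=\eta\bmod2^{d'}$. If it fails but holds modulo $2^{d'}$, then \eqref{eq:test} is at most $-\lambda2^{2d'}\le-B$. If it fails modulo $2^{d'}$, then $\eta'$ is incongruent modulo $2^{d'}$ to $f(\xi)$ or to $\eta$, and one of the two smaller tests contributes at most $-B$.

Next we bound the norms. Along a non-decreasing stretch of $f$, the upward steps of $\bar f$ add up to at most the increase of $f$, which is less than $2N$. The downward steps add up to at most $2^d$ more. Hence $\|\bar f\|=O(\nu N)$. We expand \eqref{eq:test} as $\bar f(\xi)\cdot(2\lambda\eta)-\lambda\bar f(\xi)^2-\lambda\eta^2$. Since $\lambda2^d=2B$, we get $\|2\lambda\eta\|=O(N)$, $\|\lambda\eta^2\|=O(N^2)$, and $\|\lambda\bar f^2\|\le4B\|\bar f\|=O(\nu N^2)$.

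For each $j<r$, we identify $\mathbf x^{j+1}$ with the integer $\rk_{j+1}(\mathbf x^{j+1})$ and add $E_{d_0}(\mathbf x^j,\rk_{j+1},\mathbf x^{j+1})$. This is allowed, because $\rk_{j+1}$ increases along each of the $\nu$ stretches of the domain of $\mathbf x^j$ on which the $j$th coordinate is fixed. The congruence being tested holds exactly when the two tuples are equal. We do the same for $\mathbf y$ and $\mathbf z$. Each test stays between two neighboring variables, so (i) holds. A variable receives $O(\log N)=O(\nu)$ one-variable terms, so (ii) holds for some $T=O(\nu N)$. The length is $O(\nu)$.

If two copies of a tuple disagree, then $\Phi<0$. If all copies agree, then the best choice of the test variables gives $\Phi=\sum_{i<j}\psi(v_i,v_j)\ge0$. The lemma follows.
\end{proof}

\subsection{Representing a non-crossing system by intervals}
We now turn a non-crossing system of width $T$ and length $L$ into an interval graph with $TL^{O(1)}$ vertices. Each variable will be the common point of several large clusters. A product will arise as a cross term in the squared size of one cluster. This also creates unwanted terms in one variable, which we cancel with the next lemma. A function $f$ on a set of integers is \emph{$\Lambda$-Lipschitz} if $|f(p)-f(p')|\le\Lambda|p-p'|$ for all $p,p'$.

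\begin{lemma}\label{lem:squares}
Let $\Lambda\ge2$ be an integer, let $0\in P\subseteq\{0,\ldots,\Lambda\}$, and let $g:P\to\mathbb Z$ be $\Lambda$-Lipschitz. There are $O(\log\Lambda)$ functions $\varphi_j:P\to\{0,\ldots,3\Lambda\}$, all $1$-Lipschitz, such that $\sum_j\varphi_j^2-g$ is constant.
\end{lemma}
\begin{proof}
The function $\hat g=g-g(0)+2\Lambda^2$ takes values in $[\Lambda^2,3\Lambda^2]$, so $\sqrt{\hat g}$ is $\frac12$-Lipschitz. Hence $\varphi_0=\lfloor\sqrt{\hat g}\rfloor$ is $1$-Lipschitz and $0\le\hat g-\varphi_0^2\le2\varphi_0<4\Lambda$. Write this remainder in binary as $\sum_j2^j\varepsilon_j$, where $\varepsilon_j:P\to\{0,1\}$ and $2^j\le4\Lambda$. We have $\varepsilon_0=\varepsilon_0^2$ and, for $j\ge1$,
\[
2^j\varepsilon_j=(2^{j-1}+\varepsilon_j)^2+(1-\varepsilon_j)^2-4^{j-1}-1.
\]
So we take $\varphi_0$, $\varepsilon_0$, and the functions $2^{j-1}+\varepsilon_j$ and $1-\varepsilon_j$ for $j\ge1$.
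\end{proof}

\paragraph{Preparing the system.}
We identify $P_i$ with a set of integers with minimum $0$, placing consecutive elements $p<p'$ at distance
\[
1+\big\lceil|h_i(p')-h_i(p)|/T\big\rceil+\sum_f|f(p')-f(p)|,
\]
where $f$ ranges over the factors that depend on $x_i$. Then $m_i=\max P_i$ is at most $U=(R+3)T$, every factor is $1$-Lipschitz, and $h_i$ is $T$-Lipschitz. We subtract from each factor its value at $0$ and move the resulting one-variable terms into the functions $h_i$, which remain $U$-Lipschitz. Finally, we split every product by the identity
\[
f(x)g(y)=f(x)\big(g(y)+y\big)+\big(-f(x)\big)y.
\]
This gives $2R$ non-crossing products $\alpha_e(x_{s(e)})\gamma_e(x_{t(e)})$, called \emph{links}. We number them $e=1,\ldots,2R$ in non-decreasing order of $t(e)-s(e)$. Each $\alpha_e$ is $1$-Lipschitz, each $\gamma_e$ is non-decreasing and $2$-Lipschitz, and both vanish at $0$. Moreover, $\sum_{e:s(e)=i}\alpha_e=0$ for every $i$.

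Let $K=8R+4$ and $\Gamma=4KU$. The unwanted terms in $x_i$ will be
\begin{align*}
u_i(x)={}&\binom{Kx}{2}+\binom{K(m_i-x)}{2}+\sum_{e:s(e)=i}\binom{4e\Gamma+\alpha_e(x)}{2}\\
&+\sum_{e:t(e)=i}\left(4e\Gamma\gamma_e(x)+\binom{\gamma_e(x)}{2}+\binom{(4e+2)\Gamma+\gamma_e(m_i)-\gamma_e(x)}{2}\right).
\end{align*}
The argument of each binomial coefficient is $K$-Lipschitz and has absolute value $TL^{O(1)}$. Hence all functions $h_i-u_i$ are $\Lambda$-Lipschitz for an integer $\Lambda\ge U$ with $\Lambda=TL^{O(1)}$. Let $H=3\Lambda$. Lemma~\ref{lem:squares} gives $1$-Lipschitz functions $\varphi_{i,j}:P_i\to\{0,\ldots,H\}$ such that
\begin{equation}\label{eq:correct}
u_i+\sum_j\varphi_{i,j}^2-h_i\quad\text{is constant on }P_i.
\end{equation}

\paragraph{The line.}
The line is a sequence of disjoint \emph{stations}, arranged in groups $1,\ldots,q$ from left to right. Group $i$ begins and ends with a \emph{terminal}, which is a single point. Its other stations are \emph{zones}, each an ordered copy of $P_i$. A zone $z$ of group $i$ has a \emph{profile} $\beta_z:P_i\to\mathbb Z$ and an \emph{offset} $\sigma_z$. The zones appear in the following order.
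\begin{itemize}
\item For each link $e$ with $t(e)=i$, in increasing order of $e$, there is the \emph{donor} of $e$. It has profile $0$ and offset $(4e+2)\Gamma$.
\item For each $\varphi=\varphi_{i,j}$ there are two consecutive \emph{correctors}, one for each sign. They have profiles $\pm(\varphi-\varphi(0))$ and offsets $-H\pm\varphi(0)$.
\item For each link $e$ with $s(e)=i$, in decreasing order of $e$, there is the \emph{receiver} of $e$. It has profile $\alpha_e$ and offset $4e\Gamma$.
\end{itemize}
Terminals have offset $0$.

\begin{observation}\label{obs:between}
Every zone strictly between the receiver and the donor of a link $e$ has offset at most $(4e-2)\Gamma$.
\end{observation}
\begin{proof}
Correctors have non-positive offsets. Any other such zone belongs to a link $e'$, and it suffices to show that $e'<e$. In groups $s(e)$ and $t(e)$ this follows from the order of the zones. If the zone lies in a group strictly between them, then $t(e')-s(e')<t(e)-s(e)$, because $e'$ does not cross $e$.
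\end{proof}

\paragraph{The intervals.}
Let $z_0,\ldots,z_{\ell+1}$ be the stations of group $i$, so that $z_1,\ldots,z_\ell$ are its zones. For $0\le j\le\ell$ and $p\in P_i$, put
\[
\rho_j(p)=Kp+\beta_{z_1}(p)+\cdots+\beta_{z_j}(p).
\]
Then $\rho_j(0)=0$ and $\rho_0(p)=\rho_\ell(p)=Kp$. The two correctors of a pair cancel, so $\rho_j(p)-Kp$ is $(2R+1)$-Lipschitz. Consequently,
\begin{equation}\label{eq:rho}
\tfrac34K(p'-p)\le\rho_j(p')-\rho_j(p)\le\tfrac54K(p'-p)\qquad\text{for }p<p'.
\end{equation}
The graph $G$ has three kinds of vertices.
\begin{itemize}
\item \emph{Chain vertices.} For each group $i$, each $0\le j\le\ell$, and all consecutive $p<p'$ in $P_i$, there are $\rho_j(p')-\rho_j(p)$ intervals from the point $p'$ of $z_j$ to the point $p$ of $z_{j+1}$. For a terminal, its only point is used.
\item \emph{Link vertices.} For each link $e$ and all consecutive $p<p'$ in $P_{t(e)}$, there are $\gamma_e(p')-\gamma_e(p)$ intervals from the first point of the receiver of $e$ to the point $p$ of its donor.
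\item \emph{Anchors.} An anchor of a station is an interval that covers exactly that station. A terminal has $M$ anchors, and the zone $z_j$ of group $i$ has $2M+\sigma_{z_j}-\rho_{j-1}(m_i)$ anchors.
\end{itemize}
Chain and link vertices are called \emph{light}. With $Y$ the number of light vertices and $Z$ the number of zones, we set
\[
\Theta=Y+(8R+3)\Gamma+2H,\qquad M=13Z\Theta.
\]
All these numbers are $TL^{O(1)}$. So is the number of vertices of $G$, and so is the time needed to construct the model.

Call a partition of $V(G)$ \emph{anchored} if for each station $z$ some part $C_z$ consists of all anchors of $z$ and some light vertices that meet $z$. The remaining parts are called \emph{free}. Put $d_z=|C_z|-2M$ for a zone and $d_z=|C_z|-M$ for a terminal. By \eqref{eq:rho}, at most $\frac52KU+4RU\le3KU$ light vertices meet any one station. Therefore, in an anchored partition,
\begin{equation}\label{eq:sizes}
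|d_z-\sigma_z|<\Gamma,\qquad|d_z|\le\Theta,\qquad|C|\le Y\le\Theta\ \text{ for every free part }C.
\end{equation}
For an anchored partition $S$, let $\loss(S)$ be the number of light vertices in the parts of terminals plus twice the number of vertices in free parts. By \eqref{eq:binom}, there is a constant $c_0$, independent of $S$, such that
\begin{equation}\label{eq:value}
\val(S)=c_0-M\loss(S)+\rest(S),\qquad\text{where }\rest(S)=\sum_z\binom{d_z}{2}+\sum_{C\text{ free}}\binom{|C|}{2}.
\end{equation}

Every assignment $x$ defines an anchored solution $S(x)$ as follows. In each zone of group $i$, select the point $x_i$. A chain vertex between two zones contains exactly one selected point and joins the corresponding cluster. A chain vertex between a zone and a terminal joins the zone if it contains the selected point, and the terminal otherwise. A link vertex joins the donor of its link if it contains the selected point of the donor, and the receiver otherwise. Each part has a common point and is therefore a clique.

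\begin{lemma}\label{lem:canonical}
For every assignment $x$ we have $\loss(S(x))=K\sum_im_i$ and $\val(S(x))=c_1+\Phi(x)$, where $c_1$ does not depend on $x$.
\end{lemma}
\begin{proof}
There are no free parts, and the terminals of group $i$ receive $Kx_i$ and $K(m_i-x_i)$ light vertices. This gives the loss. The zone $z_j$ of group $i$ receives $\rho_{j-1}(m_i)-\rho_{j-1}(x_i)$ chain vertices from its left and $\rho_j(x_i)$ from its right. Hence $d_z$ equals $\sigma_z+\beta_z(x_i)$ plus the number of link vertices in $C_z$. Explicitly, $d_z$ is
\[
\begin{array}{ll}
4e\Gamma+\alpha_e(x_{s(e)})+\gamma_e(x_{t(e)})&\text{for the receiver of }e,\\[2pt]
(4e+2)\Gamma+\gamma_e(m_{t(e)})-\gamma_e(x_{t(e)})&\text{for the donor of }e,\\[2pt]
-H\pm\varphi_{i,j}(x_i)&\text{for the correctors of }\varphi_{i,j}.
\end{array}
\]
Note that $\binom{-H+\varphi}{2}+\binom{-H-\varphi}{2}=\varphi^2+H^2+H$. Expanding the terms of the receivers by \eqref{eq:binom}, we find that, up to an additive constant, $\rest(S(x))$ equals
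\[
\sum_e\alpha_e(x_{s(e)})\gamma_e(x_{t(e)})+\sum_i\Big(u_i(x_i)+\sum_j\varphi_{i,j}(x_i)^2\Big).
\]
The claim follows from \eqref{eq:correct} and \eqref{eq:value}.
\end{proof}

\begin{lemma}\label{lem:optimal}
Every optimal solution for $G$ is of the form $S(x)$.
\end{lemma}
\begin{proof}
Let $S$ be optimal. The anchors of a station are true twins, and anchors of different stations are non-adjacent. Thus $S$ is anchored by Lemma~\ref{lem:move}. Choose a common point $y_z$ of each cluster $C_z$; it lies in the station $z$.

We first determine the clusters of the light vertices. By \eqref{eq:sizes}, the clusters of zones are larger than those of terminals, which are larger than the free clusters. So by Lemma~\ref{lem:move}, a light vertex that contains some of the points $y_z$ belongs to a largest one among the corresponding clusters $C_z$. A light vertex that contains none of these points lies in a free cluster. By \eqref{eq:sizes} and Observation~\ref{obs:between}, the donor of a link has a larger cluster than its receiver, which has a larger cluster than every station between them. Hence a link vertex is with its donor if it contains the chosen point of the donor, and with its receiver otherwise. In particular, if in every group all zones have the same chosen point $x_i\in P_i$, then $S=S(x)$.

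Suppose that this is not the case. For a group $i$, write $y_1,\ldots,y_\ell\in P_i$ for the chosen points of its zones, and put $x_i=y_1$ and $D_i=\sum_{j<\ell}|y_{j+1}-y_j|$. Then $D=\sum_iD_i\ge1$. We show that $S(x)$ is better than $S$.

The terminals of group $i$ hold $Ky_1+K(m_i-y_\ell)$ light vertices in $S$. Between $z_j$ and $z_{j+1}$, for $1\le j<\ell$, exactly $(\rho_j(y_{j+1})-\rho_j(y_j))^+$ chain vertices lie in free clusters, where $d^+=\max\{d,0\}$. By \eqref{eq:rho}, the group contributes to $\loss(S)$ at least
\[
Km_i+K\sum_{j<\ell}(y_j-y_{j+1})+\tfrac32K\sum_{j<\ell}(y_{j+1}-y_j)^+\ \ge\ Km_i+\tfrac12KD_i.
\]
By Lemma~\ref{lem:canonical}, $\loss(S)-\loss(S(x))\ge KD/2$.

Next we compare the terms $\rest$. A light vertex can be placed differently in $S$ and $S(x)$ only if it has an endpoint in a zone $z$, of group $i$ say, and contains exactly one of the points $y_z$ and $x_i$ of that zone. Since $|y_z-x_i|\le D$, each zone accounts for at most $\frac52KD$ such chain vertices and at most $2D$ such link vertices. Thus we can pass from $S$ to $S(x)$ by moving at most $3KZD$ vertices, one at a time. The intermediate partitions need not be solutions, but they are anchored. By \eqref{eq:sizes}, each move therefore changes $\rest$ by at most $2\Theta$. Now \eqref{eq:value} gives
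\[
\val(S(x))-\val(S)\ \ge\ \tfrac12MKD-6KZD\Theta\ =\ \tfrac12KZD\Theta\ >\ 0,
\]
which contradicts the optimality of $S$.
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c$ such that, for every fixed $r$, \textsc{Weighted $3r$-Clique} reduces in $O(\nu^{r+c})$ time to \CD{} on one interval graph with $O(\nu^{r+c})$ vertices, given by an interval model.
\end{theorem}
\begin{proof}
Apply the construction to the system of Lemma~\ref{lem:system}. It has $T=O(\nu^{r+1})$ and $L=O(\nu)$, and the exponent in the bound $TL^{O(1)}$ is absolute. By Lemmas~\ref{lem:canonical} and~\ref{lem:optimal}, $\opt(G)=c_1+\max\Phi$. We compute $c_1$ by evaluating $S(x)$ and $\Phi(x)$ for one assignment $x$.
\end{proof}

The \emph{$k$-Clique hypothesis} states that there are no $k\ge3$ and $\varepsilon>0$ for which $k$-cliques can be detected in $O(\nu^{\omega k/3-\varepsilon})$ time, where $\omega$ is the exponent of matrix multiplication. The \emph{combinatorial $k$-Clique hypothesis} excludes time $O(\nu^{k-\varepsilon})$ for combinatorial algorithms; see \cite{ABV18}. As usual, this informal term refers to algorithms that avoid algebraic techniques such as fast matrix multiplication. Our reduction is combinatorial in this sense.

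\begin{corollary}\label{cor:lower}
Suppose that \CD{} can be solved in $O(n^\tau)$ time on interval graphs given by a model, where $\tau\ge1$. Then \textsc{Weighted $3r$-Clique} can be solved in $O(\nu^{\tau(r+c)})$ time for every fixed $r$. In particular:
\begin{enumerate}
\item[(i)] if $\tau<3$ and the algorithm is combinatorial, the combinatorial $k$-Clique hypothesis fails;
\item[(ii)] if $\tau<\omega$, the $k$-Clique hypothesis fails;
\item[(iii)] if $\tau<\mu$, then for all large $r$ \textsc{Weighted $3r$-Clique} can be solved polynomially faster than $\nu^{\mu r}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:lower}. If $\tau<\theta$, then $\tau(r+c)<\theta r$ for all large $r$. Apply this with $\theta=3$, $\omega$, and $\mu$, using zero weights for clique detection.
\end{proof}

For $\tau\ge2$ the same holds for graphs given by adjacency lists, since these can be built from a model in $O(n^2)$ time. Thus an $O(n+m)$-time algorithm for \CD{} on interval graphs would solve \textsc{Weighted $3r$-Clique} in time $\nu^{2r+O(1)}$.

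\section{Concluding remarks}
Under the combinatorial $k$-Clique hypothesis, the best exponent of a combinatorial algorithm for \CD{} on interval graphs is exactly three. For general algorithms we have not determined the exponent. Theorem~\ref{thm:main} saves $(3-\mu)/2$, and by Corollary~\ref{cor:lower} a saving larger than $3-\mu$ would beat the standard algorithm for weighted cliques. The factor of two is lost because our clean triples have side about $\sqrt n$. It would be interesting to know whether $\tilde O(n^\mu)$ time is possible.

The algorithm uses that the value of a cluster is quadratic in its size. Lemma~\ref{lem:rec} holds for any convex function of the size that vanishes at zero, but Lemma~\ref{lem:clean} does not carry over, and we leave open whether these problems are also truly subcubic. Finally, our reduction produces graphs with very large cliques. We do not know whether similar lower bounds hold for interval graphs with $n^{1+\varepsilon}$ edges.

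\end{document}
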